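\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{Endomorphisms of mapping class groups and pants decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mapping class groups, surfaces, endomorphisms, pants decompositions}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\psl}{PSL_2(\mathbf{Z})}
\begin{document}

\begin{abstract}
Korkmaz proved that, with four exceptional surfaces, an endomorphism of
a mapping class group whose image has finite index is an automorphism.
We give a short proof that replaces the rigidity of the curve complex by
a count of orbits and Schreier's formula for free groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected oriented surface of genus $g$ with $b$
boundary components. Its mapping class group $\M_S$ consists of the
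orientation preserving diffeomorphisms of $S$, taken up to isotopy.
Neither the diffeomorphisms nor the isotopies are required to fix the
boundary pointwise, and boundary components may be permuted.

A group is residually finite if its subgroups of finite index intersect
trivially. It is cohopfian if it is not isomorphic to a proper subgroup
of itself. Following \cite{bghm}, we call it cofinitely hopfian if all
of its endomorphisms with image of finite index are automorphisms.

M. Korkmaz \cite{k2} proved that $\M_S$ is cofinitely hopfian unless
$(g,b)$ is $(0,2)$, $(0,3)$, $(0,4)$ or $(1,2)$. He combined a theorem
of R. Hirshon \cite{h} with the description of all isomorphisms between
finite index subgroups of $\M_S$, which rests on the determination of
the automorphisms of the curve complex \cite{i2,k1}. Hirshon's theorem
essentially disposes of injectivity (cf.\ \cite{bghm}), so the
difficulty is surjectivity. This can also be extracted from the
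cohopfian property of mapping class groups \cite{im,bm}, or, by the
volume argument recalled in \cite{bghm}, from the Harer--Zagier formula
for their Euler characteristic \cite{hz}. Each of these routes passes
the difficulty to a substantial theorem.

In this paper we prove Korkmaz's theorem directly, using none of those
results. An endomorphism with image of finite index permutes the curves
on $S$. As there are finitely many types of pants decompositions, the
image has the same orbits on them as the whole group. The problem is
thereby reduced to the stabilizer of one pants decomposition, which is
virtually generated by $3g-3+b$ commuting Dehn twists. Schreier's
formula then shows that the endomorphism cannot stretch any of these
twists. We never need to recognize the type of a curve or an intersection
number other than zero, or to produce a diffeomorphism. The same argument
covers all genera, and only the group $SL_2(\Z)$ needs a few separate
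lines. The deepest fact used is the Nielsen--Thurston classification,
on which the rigidity theorems above also depend.

Passing from Dehn twists to a permutation of curves is the opening step
of N.V. Ivanov's argument in \cite{i2}; we include a short proof suited
to our situation. The action of $\psl$ on the curves in a one-holed torus
or a four-holed sphere plays a central role in F. Luo's work \cite{l}.
Our counting is similar in spirit to the study of self-coverings of
$3$-manifolds through their Seifert pieces \cite{ww}.

\section{Endomorphisms with image of finite index}

We write $\M=\M_S$ and $r=3g-3+b$. A \emph{curve} is the isotopy class
of a simple closed curve that neither bounds a disk nor is parallel to
the boundary. Two curves, possibly equal, are \emph{disjoint} if their
geometric intersection number is zero. A \emph{pants decomposition} is
an ordered $r$-tuple of distinct, pairwise disjoint curves. The right
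Dehn twist about $a$ is denoted by $t_a$, and the normal subgroup of
mapping classes fixing every curve by $K$.

We use the following standard facts, for which see Chapters 1--4 and 6
of \cite{fm}. In (b), (c) and (d) we assume $r\geq 2$.

\begin{itemize}
\item[(a)] $\M$ is finitely generated and residually finite
(see also \cite{g}).

\item[(b)] Let $m,n\neq 0$. We have $ft_af^{-1}=t_{f(a)}$, and
$t_a^m=t_c^n$ only if $a=c$ and $m=n$. So $f$ commutes with $t_a^m$ if
and only if $f(a)=a$. Also, $t_a^m(c)=c$ if and only if $a$ and $c$ are
disjoint.

\item[(c)] Every curve belongs to a pants decomposition, and $\M$ has
finitely many orbits of pants decompositions. The twists about the curves
of a pants decomposition $P$ generate a copy of $\Z^r$, which has finite
index in the stabilizer of $P$.

\item[(d)] Given a pants decomposition $(a_1,\dots,a_r)$ and an index
$i$, let $X_i$ be the set of curves disjoint from and different from all
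$a_j$ with $j\neq i$. Let $\M_i$ be the subgroup fixing each of these
$a_j$. The elements of $X_i$ are the curves in a one-holed torus or a
four-holed sphere, and no two different ones are disjoint. Slopes
identify $X_i$ with $\mathbf{Q}\cup\{\infty\}$, and the group $F_i$ of
permutations of $X_i$ induced by $\M_i$ is a subgroup of finite index in
$\psl$. (The twists about the curves of $X_i$ already give all of $\psl$
or its congruence subgroup of level two.)

\item[(e)] If $r\geq 2$ and $(g,b)\neq(1,2),(2,0)$, then $K$ is trivial.
If $g=1$ and $b\leq 2$, or if $(g,b)=(2,0)$, then $K$ is generated by the
hyperelliptic involution $\sigma$, which is central (see also \cite{l}).
\end{itemize}

\begin{thm}\label{nt}
Let $r\geq 2$, and let $f\in\M$ be an element of infinite order whose
centralizer contains $\Z^2$. Then some curve has a finite orbit under
this centralizer.
\end{thm}

Theorem \ref{nt} is a basic consequence of the Nielsen--Thurston
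classification \cite{blm,i1}. Pseudo-Anosov classes have virtually cyclic
centralizers, so $f$ is reducible. Having infinite order, it has a
nonempty canonical reduction system, and this finite set of curves is
preserved by the centralizer.

Our first two lemmas are elementary group theory. The finiteness of the
kernel in the first is due to Hirshon \cite{h}; the proof is a variant
of Mal'cev's argument for the Hopf property (compare \cite{r}).

\begin{lemma}\label{ker}
Let $G$ be finitely generated and residually finite. If the image of an
endomorphism $\phi$ of $G$ has finite index $d$, then $|\ker\phi|\leq d$.
\end{lemma}

\noindent{\it Proof:}
Let $G_n$ be the intersection of the finitely many subgroups of index at
most $n$. Taking preimages does not increase the index, so
$\phi(G_n)\subset G_n$. The induced endomorphism of the finite group
$G/G_n$ has image of index at most $d$, and hence kernel of order at
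most $d$. But $d+1$ distinct elements of $\ker\phi$ would remain distinct
in $G/G_n$ for large $n$. $\Box$

\begin{lemma}\label{free}
Let $F$ have finite index in $\psl$. An injective endomorphism $\alpha$
of $F$ with image of finite index is onto.
\end{lemma}

\noindent{\it Proof:}
Put $d=[F:\alpha(F)]$. Choose a free subgroup $L$ of $F$, of finite index
$e$ and finite rank $n\geq 2$. Then $\alpha(L)$ is free of rank $n$ and
has index $de$. Let $j$ be the index of $L\cap\alpha(L)$ in $F$.
Computing the rank of this intersection by Schreier's formula, first in
$L$ and then in $\alpha(L)$, gives $(n-1)j/e=(n-1)j/(de)$. Hence $d=1$.
$\Box$

\begin{lemma}\label{twist}
Let $r\geq 2$, and let $\theta:\Gamma\to\Gamma'$ be an isomorphism
between finite index subgroups of $\M$. For every curve $a$ there are a
curve $c$ and nonzero integers $m,n$ with $t_a^m\in\Gamma$ and
$\theta(t_a^m)=t_c^n$.
\end{lemma}

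\noindent{\it Proof:}
Choose $N\geq 1$ so that all $N$th powers lie in $\Gamma\cap\Gamma'$, and
choose a pants decomposition $(a_1,\dots,a_r)$ with $a_1=a$. The element
$f=\theta(t_a^N)$ lies in a copy of $\Z^2$ by (c). So some curve $c$ has
a finite orbit under the centralizer of $f$. Put $u=\theta^{-1}(t_c^N)$.

Let $x$ be any curve disjoint from $a$. Then $\theta(t_x^N)$ commutes
with $f$, so a positive power of it fixes $c$ and therefore commutes with
$t_c^N$. Applying $\theta^{-1}$, we see that $u$ commutes with a positive
power of $t_x$. Thus $u(x)=x$.

In particular $u$ fixes every $a_i$, so
$u^k=t_{a_1}^{m_1}\cdots t_{a_r}^{m_r}$ for some $k\geq 1$ by (c). For
$i\geq 2$, pick $x\in X_i$ different from $a_i$. It is disjoint from $a$,
so $x=u^k(x)=t_{a_i}^{m_i}(x)$. As $x$ is not disjoint from $a_i$, we get
$m_i=0$. Hence $\theta(t_a^{m_1})=t_c^{Nk}$, and necessarily $m_1\neq 0$.
$\Box$

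\begin{prop}\label{onto}
Let $r\geq 2$, and let $\phi$ be an endomorphism of $\M$ with image of
finite index. Then $\M=\phi(\M)K$.
\end{prop}

\noindent{\it Proof:}
{\it Step 1: $\phi$ permutes the curves.}
By (a) and Lemma \ref{ker}, $\phi$ is injective on some subgroup $\Gamma$
of finite index. Apply Lemma \ref{twist} to $\phi:\Gamma\to\phi(\Gamma)$
and to its inverse. Together with (b), this shows that the rule
\[
\psi(a)=c\quad\Longleftrightarrow\quad
\phi(t_a^m)=t_c^n\ \text{ for some } m,n\neq 0
\]
defines a permutation $\psi$ of the set of curves. (Raising to a power,
we can always arrange that $t_a^m\in\Gamma$.) Nonzero powers of two twists
commute exactly when their curves are disjoint, so $\psi$ and $\psi^{-1}$
preserve disjointness. Conjugating the relation $\phi(t_a^m)=t_c^n$ by
$\phi(f)$ gives
\begin{equation}\label{eq}
\psi(f(a))=\phi(f)(\psi(a))
\end{equation}
for all $f\in\M$ and all curves $a$. In particular $\phi^{-1}(K)=K$.

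\smallskip
{\it Step 2: counting orbits.}
The map $\psi$ permutes the pants decompositions, and by (\ref{eq}) it
carries the orbits of $\M$ onto the orbits of $\phi(\M)$. So these two
groups have the same finite number of orbits. Since one contains the
other, \emph{they have the same orbits}, and $\psi$ permutes these.

Fix a pants decomposition $P=(a_1,\dots,a_r)$. Then $\psi^k(P)=h(P)$ for
some $k\geq 1$ and $h\in\M$. The endomorphism
$f\mapsto h^{-1}\phi^k(f)h$ has image of finite index, and its
permutation of curves is $h^{-1}\psi^k$. It suffices to prove the
proposition for this endomorphism, because $K$ is normal and
$\phi^k(\M)\subset\phi(\M)$. We may therefore assume that
$\psi(a_i)=a_i$ for all $i$.

Let $A$ be the stabilizer of $P$. Then $\phi(A)\subset A$ by (\ref{eq}),
and the equality of orbits gives
\begin{equation}\label{orb}
\M=\phi(\M)A .
\end{equation}

\smallskip
{\it Step 3: the twists about $P$ are not stretched.}
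Fix $i$. Since $\psi(a_i)=a_i$, there are nonzero $m_i,n_i$ with
$\phi(t_{a_i}^{m_i})=t_{a_i}^{n_i}$. We claim that $n_i=\pm m_i$.

By (\ref{eq}), $f\in\M_i$ if and only if $\phi(f)\in\M_i$. So
$\phi(\M_i)=\phi(\M)\cap\M_i$ has finite index in $\M_i$. Moreover
$\psi(X_i)=X_i$, and if $f\in\M_i$ acts on $X_i$ as $\gamma$, then
$\phi(f)$ acts as $\psi\gamma\psi^{-1}$. Thus
$\gamma\mapsto\psi\gamma\psi^{-1}$ is an injective endomorphism of $F_i$
with image of finite index. By Lemma \ref{free} it is an automorphism.

Since $\psi(a_i)=a_i$, it restricts to an automorphism of the stabilizer
of $a_i$ in $F_i$. This stabilizer is cyclic, as is the stabilizer of any
slope in $\psl$. It contains the permutation $\tau$ induced by $t_{a_i}$,
which has infinite order by (b). Hence $\psi\tau\psi^{-1}=\tau^{\pm1}$,
and $\tau^{n_i}=\psi\tau^{m_i}\psi^{-1}=\tau^{\pm m_i}$. The claim
follows.

\smallskip
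{\it Step 4: conclusion.}
The elements $t_{a_i}^{m_i}$ generate a subgroup $T$ of finite index in
$A$, and $\phi(T)=T$ by Step 3. All terms of the chain
$A\supset\phi(A)\supset\phi^2(A)\supset\cdots$ contain $T$, so
$\phi^j(A)=\phi^j(\phi(A))$ for some $j\geq 1$. Therefore
$A\subset\phi(A)\ker\phi^j$. As $\phi^{-1}(K)=K$, we have
$\ker\phi^j\subset K$, and (\ref{orb}) gives $\M=\phi(\M)K$. $\Box$

\bigskip
Korkmaz's theorem now follows in all cases.

\begin{thm}\label{main}
Let $S$ be a compact connected orientable surface of genus $g$ with $b$
boundary components, where $(g,b)$ is none of $(0,2)$, $(0,3)$, $(0,4)$,
$(1,2)$. Then every endomorphism $\phi$ of $\M_S$ whose image has finite
index is an automorphism.
\end{thm}

\noindent{\it Proof:}
For the sphere and the disk the group is trivial. In every other case
either $r\geq 2$, or $g=1$ and $b\leq 1$. We first check that
$\M=\phi(\M)K$.

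For $r\geq 2$ this is Proposition \ref{onto}. For $g=1$ and $b\leq 1$ we
have $\M=SL_2(\Z)$ and $K=\{\pm I\}$. The matrix $\phi(-I)$ centralizes a
subgroup of finite index, so it is $\pm I$. Hence $\phi$ induces an
endomorphism of $\psl$ with image of finite index. Its kernel is finite
by Lemma \ref{ker}, and so trivial, since $\psl\cong\Z/2*\Z/3$ has no
nontrivial finite normal subgroup. By Lemma \ref{free} it is onto, which
says that $\M=\phi(\M)K$.

If $K$ is trivial, then $\phi$ is onto. Otherwise, by (e), $(g,b)$ is
$(1,0)$, $(1,1)$ or $(2,0)$, and $K=\langle\sigma\rangle$ is central of
order two. Here $\sigma$ is the half turn of a square or a regular
octagon with opposite sides identified (with a central disk removed when
$b=1$). So $\sigma=\rho^2$, where $\rho$ is the quarter turn. Write
$\rho=\phi(f)\sigma^{\epsilon}$. Then $\sigma=\rho^2=\phi(f^2)$ lies in
$\phi(\M)$, and again $\phi$ is onto.

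Finally, Lemma \ref{ker} with $d=1$ shows that $\phi$ is injective.
$\Box$

\bigskip
\noindent{\bf Remark}:
All four exceptions are necessary. For $(0,2)$ and $(0,3)$ the group is
finite and nontrivial, as observed in \cite{k2}. The other two cases were
left undecided there, but they follow from known splittings. For $(0,4)$
we have $\M\cong\psl\ltimes(\Z/2)^2$ \cite[Chapter 2]{fm}, and the
retraction onto the first factor has image of index four. For $(1,2)$ the
central involution $\sigma$ exchanges the two boundary components. So
$\M$ is the direct product of $\langle\sigma\rangle$ and the subgroup
preserving each component (cf.\ \cite{bm}), and the projection onto that
subgroup has image of index two.

\end{document}
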